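\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assume}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SB}{C^{\mathrm{SB}}_n}
\newcommand{\BIN}{C^{\mathrm{bin}}_n}
\newcommand{\FB}{C^{\mathrm{FB}}}

\begin{document}

\title{Monitoring with Rich Data: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frick, Iijima, and Ishii (2023) show that when a principal observes many signals about an agent's action, binary contracts approach the first-best at the same exponential rate as optimal contracts, and that this rate is a Kullback--Leibler divergence. We give a short proof of their theorem at full strength. The only limit theorem it uses is the weak law of large numbers, and it requires no information about optimal contracts, not even their existence. The key observation is that every feasible contract contains a statistical test, namely whether the agent is paid noticeably less than under the first-best. With the central limit theorem in place of the law of large numbers, the same argument shows that binary contracts also attain the optimal $\sqrt n$ term in the exponent.
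\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

How much does a principal lose by offering only two wage levels? \citet{FII}, henceforth FII, give a sharp answer for moral hazard problems in which she observes $n$ independent signals about a risk-averse agent's action. Her excess cost over the first-best vanishes exponentially in $n$, and the exponent is the same whether she may use all contracts or only binary ones. It equals the smallest Kullback--Leibler (KL) divergence of a cheaper action's signal distribution from that of the target action.

The harder half of this result is that no contract, however complicated, does better. FII prove it by studying optimal contracts. They invoke an existence theorem, write the optimum as a monotone function of a likelihood score, and use the Kuhn--Tucker conditions to bound wages uniformly in $n$. They then bound the excess cost below by a multiple of the variance of utility, and show that a rapidly vanishing variance makes the contract too flat to provide incentives. Both halves of their proof rely on Cram\'er's theorem and on a variational formula for its rate function.

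In this paper, we prove the same result (Theorem~\ref{thm:main}) without any of these steps. Given an arbitrary feasible contract, we look at a single event: the agent's utility from money falls short of its first-best level by at least a fixed amount. Risk aversion makes the principal's excess cost at least a constant times the probability of this event under the target action. Incentives require the event to have non-negligible probability under a deviation. A one-line change of measure compares the two probabilities and gives the lower bound. The matching upper bound comes from Markov's inequality.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:analysis} states the theorem and explains the argument. The complete proof, in Appendices~\ref{app:prelim}--\ref{app:main}, consists of two short lemmas. Section~\ref{sec:discussion} records two by-products of these lemmas: a second-order expansion of the excess cost and a version of the theorem for dependent signals.

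\subsection{Related Literature}

The model and Theorem~\ref{thm:main} are due to FII, whose proof is the only earlier one we know of. So are the idea of paying the agent according to a lenient likelihood-ratio test and the insight that wrongful punishment is the dominant source of inefficiency. FII also point out that the error rate of their test is the one in Stein's lemma, and that the low wage can be set near the wage floor. Our upper bound streamlines their construction. The main novelty is the lower bound, which extracts a test from a contract that need not be binary, monotone, bounded above, or optimal.

The two likelihood-ratio inequalities we use, (\ref{eq:markov}) and (\ref{eq:change}), are standard in information theory, where they yield the usual ``information-spectrum'' proof of Stein's lemma and its strong converse \citep[e.g.,][]{han,ppv,tan}. We prove both, and do not invoke Stein's lemma. Combining them with the central limit theorem is also standard, and Proposition~\ref{prop:second} is a contracting counterpart of the second-order expansion for hypothesis tests due to \citet{strassen}.

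Other work connects contracts and tests in different settings. \citet{saig} relate budget-minimizing contracts to Neyman--Pearson tests, and \citet{jeong} show that the best two-payment contract in a linear control problem uses a likelihood-ratio test. \citet{liu} study convergence to the first-best with a continuum of actions, where it is no longer exponential.

\section{Model}\label{sec:model}

We work with FII's model and assumptions.

\medskip
\noindent{\bf Environment.} An agent (``he'') privately takes an action $a$ in a finite set $A$. A principal (``she'') then sees $x^n=(x_1,\dots,x_n)$, drawn i.i.d.\ from a Borel probability measure $\mu_a$ on a subset $X$ of a Euclidean space. The measures $\mu_a$ are distinct and mutually absolutely continuous, and
\begin{equation}\label{eq:moments}
\int\Big(\frac{d\mu_{a'}}{d\mu_a}\Big)^{q}\,d\mu_a<\infty\qquad\text{for all }a,a'\in A\text{ and }q>0.
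\end{equation}
We write $\bP_a$ and $\bE_a$ for probabilities and expectations over $x^n$ under action $a$.

\medskip
\noindent{\bf Payoffs.} The principal wants to induce a given action $a^*$ at the lowest expected wage. Wages cannot fall below $\underline w\in\mathbb R$. The agent's payoff from wage $w$ and action $a$ is $u(w)-c(a)$, and his reservation payoff is $0$. Let $V:=u([\underline w,\infty))$, $h:=u^{-1}$, and $c^*:=c(a^*)$.

\begin{assume}\label{asp}\
\begin{enumerate}
\item $u$ is $C^2$, with $u'>0$, $u''<0$, and $u'(w)\to0$ as $w\to\infty$.
\item Every cost $c(a)$ lies in the interior of $V$.
\item The set $A^-:=\{a\in A:c(a)<c^*\}$ is nonempty, and $c(a)\neq c^*$ whenever $a\ne a^*$.
\end{enumerate}
\end{assume}

\noindent In particular, $V$ is an interval with minimum $u(\underline w)$, and $h$ is increasing, strictly convex, and differentiable, with $h'>0$. Define
\[
\Delta_a:=c^*-c(a),\qquad M:=c^*-u(\underline w).
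\]
Thus $\Delta_a$ is the cost the agent saves by deviating to $a$, and $M$ is the largest possible penalty, measured from utility $c^*$. By Assumption~\ref{asp}, $0<\Delta_a<M$ for all $a\in A^-$, and $\Delta_a<0$ for all other $a\neq a^*$.

\medskip
\noindent{\bf Second-best problem.} Following \citet{gh}, we describe a contract by the utility it delivers, i.e., by a measurable map $v:X^n\to V$ that pays the wage $h(v(x^n))$. Call $v$ \textbf{\textit{feasible}} if
\begin{gather}
\bE_{a^*}[v]\ \ge\ \bE_a[v]+\Delta_a\quad\text{for all }a\in A,\tag{IC}\label{eq:IC}\\
\bE_{a^*}[v]\ \ge\ c^*,\tag{IR}\label{eq:IR}
\end{gather}
and \textbf{\textit{binary}} if it takes exactly two values. Let $\SB$ be the infimum of $\bE_{a^*}[h(v)]$ over feasible contracts, and $\BIN$ the infimum over feasible binary contracts, where $\inf\emptyset=\infty$. The first-best cost is $\FB:=h(c^*)$.

\section{Analysis}\label{sec:analysis}

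\subsection{Convergence Rates}

Let
\[
\KL(\mu_a,\mu_{a^*}):=\int\ln\frac{d\mu_a}{d\mu_{a^*}}\,d\mu_a,
\qquad
\rho:=\min_{a\in A^-}\KL(\mu_a,\mu_{a^*}).
\]
The following is FII's Theorem 1.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
\SB-\FB=\exp[-\rho n+o(n)]\qquad\text{and}\qquad \BIN-\FB=\exp[-\rho n+o(n)].
\]
\end{thm}

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

Both bounds depend on one fact. If the agent deviates to $a$, the likelihood ratio of $a$ against $a^*$ is typically about $\exp[n\KL(\mu_a,\mu_{a^*})]$.

{\bf Step 1: A binary contract.} Fix $0<r<\rho$, and impose the penalty $M$ whenever the likelihood ratio of some cheaper action exceeds $e^{nr}$. An agent who deviates to such an action is caught with probability close to one, which deters him because $M>\Delta_a$. By Markov's inequality, an obedient agent is penalized with probability $O(e^{-nr})$. Compensating him for this costs the principal $O(e^{-nr})$.

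{\bf Step 2: Every contract contains a test.} Take any feasible $v$ and a small $\varepsilon>0$, and let $B:=\{v\le c^*-\varepsilon\}$. On $B$, the wage $h(v)$ lies a fixed distance above the tangent to $h$ at $c^*$. Hence the excess cost is at least a constant times $\bP_{a^*}[B]$. On the other hand, penalties are at most $M$. So unless the contract leaves a substantial rent, which is itself costly, it can deter $a\in A^-$ only if $\bP_a[B]$ is bounded away from zero.

{\bf Step 3: Change of measure.} Let $a$ attain $\rho$, and fix $r>\rho$. Outside an event of vanishing $\bP_a$-probability, the likelihood ratio is at most $e^{nr}$. Since $\bP_a[B]$ does not vanish, $\bP_{a^*}[B]$ is at least a constant times $e^{-nr}$. By Step 2, so is the excess cost.

\section{Discussion}\label{sec:discussion}

\subsection{Second-Order Term}

Theorem~\ref{thm:main} leaves open whether binary contracts fall behind in the $o(n)$ term. They do not at order $\sqrt n$. Let $\sigma_a$ be the standard deviation of $\ln\frac{d\mu_a}{d\mu_{a^*}}$ under $\mu_a$, let $\Phi$ be the standard normal cdf, and set
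\[
\kappa:=\max\big\{\sigma_a\,\Phi^{-1}(\Delta_a/M)\ :\ a\in A^-,\ \KL(\mu_a,\mu_{a^*})=\rho\big\}.
\]

\begin{prop}\label{prop:second}
Both $\SB-\FB$ and $\BIN-\FB$ equal $\exp[-\rho n+\kappa\sqrt n+o(\sqrt n)]$.
\end{prop}

The ratio $\Delta_a/M$ is the detection probability at which the largest penalty just offsets the gain from deviating to $a$. Thus the wage floor and the size of the cost savings, which do not affect $\rho$, enter at the next order.

\subsection{Non-i.i.d.\ Signals}

The proof of Theorem~\ref{thm:main} uses only two properties of the signals. For each $a\in A^-$, the law $\bP_a$ has a density $R_n(a)$ with respect to $\bP_{a^*}$, and $\frac1n\ln R_n(a)$ converges in $\bP_a$-probability to a constant in $(0,\infty)$. The theorem therefore holds for any sequence of monitoring technologies with these properties, with $\rho$ the smallest of the limits. FII obtain a non-i.i.d.\ extension by assuming a large-deviation principle, which is not needed here. Likewise, in the i.i.d.\ case of the theorem, (\ref{eq:moments}) can be weakened to $\KL(\mu_a,\mu_{a^*})<\infty$ for all $a\in A^-$.

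\subsection{Concluding Remarks}

The argument shows why additional wage levels cannot improve the convergence rate. The rate is already limited by how often a contract pays an obedient agent noticeably less than the first-best wage. That is a property of a single event, and a binary contract can choose the event freely.

\appendix
\section{Appendix}

\subsection{Preliminaries}\label{app:prelim}

For $a\in A^-$, let $f_a:=d\mu_a/d\mu_{a^*}$ and $R_n(a):=\prod_{i=1}^n f_a(x_i)$, so that $R_n(a)$ is the density of $\bP_a$ with respect to $\bP_{a^*}$. For every $t>0$ and every event $B$,
\begin{gather}
\bP_{a^*}[R_n(a)>t]\le 1/t,\label{eq:markov}\\
\bP_a[B]\le t\,\bP_{a^*}[B]+\bP_a[R_n(a)>t].\label{eq:change}
\end{gather}
The first is Markov's inequality, since $\bE_{a^*}[R_n(a)]=1$. The second holds because $\bP_a[B\cap\{R_n(a)\le t\}]=\bE_{a^*}[R_n(a)\one_{B\cap\{R_n(a)\le t\}}]\le t\,\bP_{a^*}[B]$.

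Since $y|\ln y|\le1+y^2$, condition (\ref{eq:moments}) makes $\ln f_a$ integrable under $\mu_a$. Its mean $\KL(\mu_a,\mu_{a^*})$ is positive by Jensen's inequality, as $\mu_a\ne\mu_{a^*}$. Hence $0<\rho<\infty$, and by the weak law of large numbers,
\begin{equation}\label{eq:lln}
\tfrac1n\ln R_n(a)\to\KL(\mu_a,\mu_{a^*})\quad\text{in $\bP_a$-probability.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

In both lemmas below, $(t_n)$ is any sequence of positive thresholds with $t_n\to\infty$.

\subsubsection{Upper Bound on Inefficiency under Binary Contracts}

\begin{lem}\label{lem:upper}
Suppose $\liminf_n \bP_a[R_n(a)>t_n]>\Delta_a/M$ for every $a\in A^-$. Then there is $K<\infty$ such that $\BIN-\FB\le K/t_n$ for all large $n$.
\end{lem}

\begin{proof}
Let $F_n:=\bigcup_{a\in A^-}\{R_n(a)>t_n\}$ and $p_n:=\bP_{a^*}[F_n]$. By (\ref{eq:markov}), $p_n\le|A|/t_n\to0$. Define
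\[
v_n:=c^*+M(p_n-\one_{F_n}).
\]
Its values $u(\underline w)+Mp_n$ and $c^*+Mp_n$ lie in $V$ for large $n$, because $c^*$ is interior to $V$. Since $\bE_{a^*}[v_n]=c^*$, (\ref{eq:IR}) holds, and (\ref{eq:IC}) reads
\[
M(\bP_a[F_n]-p_n)\ge\Delta_a.
\]
For $a\in A^-$, this holds at large $n$ by hypothesis. For any other $a\neq a^*$, it holds at large $n$ because the left side is at least $-Mp_n\to0$, while $\Delta_a<0$. So $v_n$ is feasible, and it is binary because constant contracts violate (\ref{eq:IC}). As $h$ is differentiable at $c^*$, its cost is at most $h(c^*+Mp_n)=h(c^*)+O(p_n)=\FB+O(1/t_n)$.
\end{proof}

\subsubsection{Lower Bound on Inefficiency under General Contracts}

\begin{lem}\label{lem:lower}
Suppose $\limsup_n \bP_a[R_n(a)>t_n]<\Delta_a/M$ for some $a\in A^-$. Then there is $k>0$ such that $\SB-\FB\ge k/t_n$ for all large $n$.
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,M)$ such that $M\,\bP_a[R_n(a)>t_n]\le\Delta_a-2\varepsilon$ for all large $n$, and let $\lambda:=h'(c^*)>0$. The function $y\mapsto h(y)-h(c^*)-\lambda(y-c^*)$ is strictly convex, with minimum $0$ at $c^*$. So its value $\delta$ at $c^*-\varepsilon$ is positive, and it is at least $\delta$ at every $y\le c^*-\varepsilon$.

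Take any feasible $v$ with finite cost. Let $B:=\{v\le c^*-\varepsilon\}$ and $s:=\bE_{a^*}[v]-c^*$, so $s\ge0$ by (\ref{eq:IR}). Pointwise, $h(v)-h(c^*)\ge\lambda(v-c^*)+\delta\one_B$, and hence
\begin{equation}\label{eq:cost}
\bE_{a^*}[h(v)]-\FB\ \ge\ \lambda s+\delta\,\bP_{a^*}[B].
\end{equation}
Also $v\ge c^*-\varepsilon-M\one_B$ pointwise, by the wage floor. Thus (\ref{eq:IC}), followed by (\ref{eq:change}) and the choice of $\varepsilon$, gives
\[
\Delta_a\ \le\ s+\varepsilon+M\,\bP_a[B]\ \le\ s+\varepsilon+Mt_n\,\bP_{a^*}[B]+\Delta_a-2\varepsilon.
\]
That is, $\varepsilon\le s+Mt_n\bP_{a^*}[B]$. Multiply by $\delta/(Mt_n)$, which is at most $\lambda$ for large $n$, and apply (\ref{eq:cost}):
\[
\frac{\delta\varepsilon}{Mt_n}\ \le\ \lambda s+\delta\,\bP_{a^*}[B]\ \le\ \bE_{a^*}[h(v)]-\FB.
\]
Neither $k:=\delta\varepsilon/M$ nor the required size of $n$ depends on $v$, so we may take the infimum over $v$.
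\end{proof}

\subsubsection{Completing the Proof}

Fix $0<r<\rho<r'$, and recall that $0<\Delta_a/M<1$ for all $a\in A^-$. By (\ref{eq:lln}), $\bP_a[R_n(a)>e^{nr}]\to1$ for every $a\in A^-$, while $\bP_a[R_n(a)>e^{nr'}]\to0$ for any $a\in A^-$ that attains $\rho$. Lemma~\ref{lem:upper} with $t_n=e^{nr}$ and Lemma~\ref{lem:lower} with $t_n=e^{nr'}$ then give, for all large $n$,
\[
k\,e^{-nr'}\ \le\ \SB-\FB\ \le\ \BIN-\FB\ \le\ K e^{-nr}.
\]
Take logarithms, divide by $n$, and let $n\to\infty$. Letting $r\uparrow\rho$ and $r'\downarrow\rho$ proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:second}}

For $a\in A^-$, we have $\sigma_a<\infty$ by (\ref{eq:moments}) and the bound $y(\ln y)^2\le1+y^2$. Also $\sigma_a>0$: otherwise $f_a$ would be constant $\mu_a$-a.s., hence $\mu_{a^*}$-a.s., and so $\mu_a=\mu_{a^*}$.

Fix $\theta\in\mathbb R$ and let $t_n:=\exp[\rho n-\theta\sqrt n]$. By the central limit theorem and (\ref{eq:lln}), for each $a\in A^-$,
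\[
\lim_{n\to\infty}\bP_a[R_n(a)>t_n]=
\begin{cases}
\Phi(\theta/\sigma_a)&\text{if }\KL(\mu_a,\mu_{a^*})=\rho,\\
1&\text{if }\KL(\mu_a,\mu_{a^*})>\rho.
\end{cases}
\]
If $\theta>\kappa$, this limit exceeds $\Delta_a/M$ for every $a\in A^-$. Lemma~\ref{lem:upper} then gives $\BIN-\FB\le K\exp[-\rho n+\theta\sqrt n]$ for large $n$. If $\theta<\kappa$, the limit is below $\Delta_a/M$ for an action that attains $\kappa$. Lemma~\ref{lem:lower} then gives $\SB-\FB\ge k\exp[-\rho n+\theta\sqrt n]$ for large $n$. Since $\SB\le\BIN$, letting $\theta\to\kappa$ from each side proves the result. \qed

\begin{thebibliography}{9}
\small

\bibitem[Frick et~al.(2023)]{FII}
Frick, M., R.~Iijima, and Y.~Ishii (2023): ``Monitoring with Rich Data,'' arXiv:2312.16789.

\bibitem[Grossman and Hart(1983)]{gh}
Grossman, S.~J., and O.~D. Hart (1983): ``An Analysis of the Principal-Agent Problem,'' \emph{Econometrica}, 51, 7--45.

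\bibitem[Han(2003)]{han}
Han, T.~S. (2003): \emph{Information-Spectrum Methods in Information Theory}, Springer.

\bibitem[Jeong et~al.(2026)]{jeong}
Jeong, J., P.-Y. Su, S.~S. Sastry, and A.~Aswani (2026): ``Moral Hazard in LTI Dynamics: A Hypothesis Testing Approach,'' arXiv:2605.00158.

\bibitem[Liu et~al.(2025)]{liu}
Liu, S., H.~Wang, Z.~Ma, and X.~Li (2025): ``How Humans Help LLMs: Assessing and Incentivizing Human Preference Annotators,'' arXiv:2502.06387.

\bibitem[Polyanskiy et~al.(2010)]{ppv}
Polyanskiy, Y., H.~V. Poor, and S.~Verd\'u (2010): ``Channel Coding Rate in the Finite Blocklength Regime,'' \emph{IEEE Transactions on Information Theory}, 56, 2307--2359.

\bibitem[Saig et~al.(2023)]{saig}
Saig, E., I.~Talgam-Cohen, and N.~Rosenfeld (2023): ``Delegated Classification,'' arXiv:2306.11475.

\bibitem[Strassen(1962)]{strassen}
Strassen, V. (1962): ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Transactions of the Third Prague Conference on Information Theory}, 689--723.

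\bibitem[Tan(2014)]{tan}
Tan, V.~Y.~F. (2014): ``Asymptotic Estimates in Information Theory with Non-Vanishing Error Probabilities,'' \emph{Foundations and Trends in Communications and Information Theory}, 11; arXiv:1504.02608.

\end{thebibliography}

\end{document}
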